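\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\atom}{\mathsf{Atoms}}
\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\D}{\mathcal{D}_{LR(\mu)}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\claimqed}{\hfill$\triangle$}

\title{Lattices and trivial measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the closed sets of any hyperarithmetical acyclic system of Horn implications, ordered by reverse inclusion, form the $LR$-degree structure of a countably supported computable measure. In particular, this structure can be a finite non-distributive lattice, which answers a question of Porter. It can also be any computable complete chain, or a lattice into which every countable lattice embeds.
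\end{abstract}

\maketitle

\section{Introduction}

One way to compare two oracles is to ask which sequences stay Martin-L\"of random relative to them. For a computable measure $\mu$ on $\cs$, write $A\leq_{LR(\mu)}B$ if every sequence that is $\mu$-random relative to $B$ is $\mu$-random relative to $A$, and let $\D$ be the resulting partial order of degrees. For the Lebesgue measure these are the $LR$-degrees of Nies~\cite{Nie05}. At the other extreme lie the measures that Kautz~\cite{Kau91} called \emph{trivial}, those whose atoms have total measure $1$. No oracle affects the randomness of an atom, but a trivial measure may have further random sequences, and these determine $\D$.

Porter~\cite{Por15} proved that every finite distributive lattice is isomorphic to $\D$ for some trivial computable measure $\mu$. To our knowledge this is still the most general result of its kind. He left two questions open:
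\begin{itemize}
\item[--] Can $\D$, for trivial $\mu$, be a finite lattice that is not distributive?
\item[--] Can infinite computable distributive lattices be realized as well?
\end{itemize}

We settle the first question affirmatively. For the second, we realize every computable lattice that has the form of Birkhoff's representation, that is, every one isomorphic to the lattice of upward closed subsets of a partial order. Some restriction is necessary, since $\D$ is bounded when $\mu$ is trivial, but we do not determine exactly which distributive lattices occur.

Both results come from prescribing implications of the form ``every oracle that leaves $Y_{a_1},\dots,Y_{a_r}$ random also leaves $Y_b$ random''. Such a system of implications is \emph{acyclic} if no chain leading from premises to conclusions returns to its starting point, and a set of indices is \emph{closed} if it respects all the implications. Precise definitions appear in Section~\ref{sec-horn}.

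\begin{theorem}\label{thm-main}
For each hyperarithmetical acyclic Horn system $(P,\Sigma)$, there are a computable measure $\mu$ with countable support and distinct sequences $(Y_a)_{a\in P}$ such that
\begin{itemize}
\item[(i)] the $Y_a$ are exactly the $\mu$-random sequences that are not atoms,
\item[(ii)] the sets $\{a\in P\colon Y_a\text{ is $\mu$-random relative to }A\}$, for $A\in\cs$, are exactly the closed subsets of $P$, and
\item[(iii)] $\D$ is isomorphic to the lattice of closed sets under reverse inclusion.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor-main}
Each of the following is isomorphic to $\D$ for some trivial computable measure $\mu$:
\begin{itemize}
\item[(a)] a non-modular lattice with seven elements;
\item[(b)] any computable lattice isomorphic to the lattice of upward closed subsets of a partial order, and in particular any computable complete chain;
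\item[(c)] a lattice into which every countable lattice embeds;
\item[(d)] for any nontrivial lattice identity, a finite lattice in which it fails.
\end{itemize}
\end{corollary}

Implications with one premise are supplied by a theorem of Miller and Yu~\cite{MilYu08}: if $X\leq_{\mathrm T}Y$ are random, then $X$ is random relative to every oracle that leaves $Y$ random. Such implications only yield distributive lattices. With two premises the obvious candidate fails, for if $Y\oplus Z$ is random, then the bitwise sum of $Y$ and $Z$ leaves each of them random but derandomizes $Y\oplus Z$.

We arrange instead that the premises take turns containing long stretches of the conclusion. The earlier bits that a premise lacks are paid for with bits of a $\Delta^0_2$ random sequence whose approximation has settled in the meantime. This is related to the results of Barmpalias, Lewis, and Soskova~\cite{BLS08} and of Barmpalias~\cite{Bar10} that a $\Delta^0_2$ oracle can have uncountably many $LR$-predecessors. To pass from sequences to measures we use the tally functionals of Bienvenu and Porter~\cite{BiePor12} and Porter~\cite{Por15}.

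Section~\ref{sec-background} collects the facts we need and derives Corollary~\ref{cor-main}. Section~\ref{sec-special} treats a single implication and then computable systems, and Section~\ref{sec-proof} completes the proof of Theorem~\ref{thm-main}.

\section{Background}\label{sec-background}

\subsection{Notation}

We write $\cyl{\sigma}$ for the set of sequences extending a string $\sigma$ and $\lambda$ for the Lebesgue measure. Conditional measure is written $\lambda(\U\mid\mathcal V)$, and $\lambda(\U\mid\sigma)$ abbreviates $\lambda(\U\mid\cyl\sigma)$. For a string $u$, we let $u^1=u$ and let $u^0$ be the empty string. The $c$-th \emph{column} of $\omega$ is $N_c=\{\langle c,t\rangle\colon t\in\omega\}$.

For $R\subseteq\omega$, the restriction of $Z\in\cs$ to $R$ is $Z\uh_R\in2^R$. When $R$ is infinite and computable, we identify $2^R$ with $\cs$ by listing $R$ in increasing order, and we identify a pair $(G,B)\in2^R\times\cs$ with the join $G\oplus B$.

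\subsection{Relative randomness}

For a computable measure $\mu$, let $\MLR^A_\mu$ be the set of sequences that are $\mu$-Martin-L\"of random relative to $A$, and let $\atom_\mu$ be the set of atoms of $\mu$. We drop the subscript when $\mu=\lambda$, and we call the members of $\MLR^A$ \emph{$A$-random}. Prefix-free complexity relative to $A$, for a fixed universal oracle machine, is $K^A$. The first four facts below can be found in Downey and Hirschfeldt~\cite{DowHir10}, and the last two in Porter~\cite[Section~2]{Por15}.
\begin{itemize}
\item[(F1)] $X$ is not $A$-random if and only if $X\in\mathcal V_i$ for infinitely many $i$, for some $A$-computable sequence of clopen sets with $\sum_i\lambda(\mathcal V_i)<\infty$. Such a sequence is a \emph{Solovay test} relative to $A$.
\item[(F2)] (van Lambalgen) $X\oplus Y$ is $A$-random if and only if $X$ is $A$-random and $Y$ is $(A\oplus X)$-random. Hence, for random $X$ and $Y$, the sequence $X$ is $Y$-random if and only if $Y$ is $X$-random.
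\item[(F3)] $\MLR^A$ contains $\Pi^0_1(A)$ classes of measure arbitrarily close to $1$. It has a member $C$ with $(A\oplus C)'\equiv_{\mathrm T}A'$.
\item[(F4)] At most $2^r$ strings $u$ satisfy $K^A(u)<r$. If $D$ is an $A$-c.e.\ set of strings and $g$ is a computable function into $\omega$ with $\sum_{u\in D}2^{-g(u)}<\infty$, then $K^A(u)\leq g(u)+O(1)$ for $u\in D$.
\item[(F5)] If $\Phi$ is a total Turing functional, then $\mu=\lambda\circ\Phi^{-1}$ is computable and $\MLR^A_\mu=\Phi(\MLR^A)$ for every $A$.
\item[(F6)] Atoms of $\mu$ are $\mu$-random relative to every oracle, and every computable $\mu$-random sequence is an atom.
\end{itemize}

The computable oracles lie in the least degree of $\D$. If $\mu$ is trivial, then its non-atoms form a $\mu$-null set, which is covered by a Martin-L\"of test relative to some oracle. That oracle has the greatest degree. So an unbounded lattice, such as the chain $\omega$, is never realized by a trivial measure.

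\subsection{Horn systems}\label{sec-horn}

A \emph{Horn system} is a pair $(P,\Sigma)$, where $P\subseteq\omega$ and $\Sigma$ is a set of \emph{rules} $F\to b$ with $b\in P$ and $F\subseteq P$ finite and nonempty. A set $J\subseteq P$ is \emph{closed} if $b\in J$ whenever $F\to b$ is a rule and $F\subseteq J$. The closed sets form a complete lattice under inclusion, with least element $\emptyset$.

Let $\sqsubset$ be the smallest transitive relation such that $b\sqsubset a$ whenever $F\to b$ is a rule and $a\in F$. The system is \emph{acyclic} if $\sqsubset$ is irreflexive. It is \emph{hyperarithmetical} if $P$ and $\Sigma$ are, in which case so is $\sqsubset$.

\subsection{Singletons and tally functionals}

A sequence $X$ is a \emph{$\Pi^0_2$ singleton} if $\{X\}$ is a $\Pi^0_2$ class. Every $\Delta^0_2$ sequence is one, uniformly in a computable approximation. The property is invariant under Turing equivalence: if $X=\Phi(H)$ and $H=\Psi(X)$, then $X$ is the only $Z$ such that $\Psi(Z)$ is total, equals $H$, and is mapped to $Z$ by $\Phi$.

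The next lemma is the tally construction of \cite{BiePor12,Por15}, applied to countably many singletons at once.

\begin{lemma}\label{lem-tally}
Let $(\mathcal S_a)_{a\in\omega}$ be uniformly $\Pi^0_2$ classes. Suppose that $\mathcal S_a=\{X_a\}$ with $X_a$ random for $a\in P$, and that $\mathcal S_a=\emptyset$ for $a\notin P$. Then there are a computable measure $\mu$ with countable support and distinct non-atoms $(Y_a)_{a\in P}$ such that, for every $A$,
\[
\MLR^A_\mu=\atom_\mu\cup\{Y_a\colon a\in P\text{ and }X_a\in\MLR^A\}.
\]
\end{lemma}

\begin{proof}
Write $\mathcal S_a=\bigcap_n\bigcup_s\U_{a,n,s}$ with $\U_{a,n,s}$ uniformly computable clopen sets. Given $a$ and $X$, let $t_n$ be the least $s$ with $X\in\U_{a,n,s}$, and set
\[
\Phi(1^a0X)=1^a\,0\,1^{t_0}\,0\,1^{t_1}\,0\cdots,
\]
where exponents denote repetition and the output ends in $1^\omega$ from the first undefined $t_n$ onward. Set $\Phi(1^\omega)=1^\omega$. Then $\Phi$ is a total Turing functional. Let $\mu=\lambda\circ\Phi^{-1}$ and $Y_a=\Phi(1^a0X_a)$.

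The $Y_a$ are the only values of $\Phi$ with infinitely many zeros. So the range of $\Phi$ is a countable closed set, and its other members are computable. The only preimage of $Y_a$ is $1^a0X_a$, and therefore $\mu(\{Y_a\})=0$. The displayed equality now follows from (F5) and (F6).
\end{proof}

\subsection{Consequences of Theorem \ref{thm-main}}

Only lattice theory is needed to deduce the corollary. Part (d) is in the spirit of the theorem of Freese and Nation~\cite{FreNat73} that lattices of subsemilattices satisfy no nontrivial identity.

\begin{proof}[Proof of Corollary~\ref{cor-main}]
(a) Take $P=\{0,1,2\}$ with the single rule $\{1,2\}\to0$. Every subset except $\{1,2\}$ is closed. The sets $\emptyset$, $\{1\}$, $\{0,1\}$, $\{2\}$, $P$ form a pentagon sublattice, so neither the lattice of closed sets nor its dual is modular.

(b) Let $L$ be a computable copy of the lattice of upward closed subsets of a partial order $Q$. An element of $L$ has a largest element strictly below it exactly when it corresponds to a set $\{x\colon x\geq q\}$. Hence $Q$ has an arithmetical copy. On this copy take the rules $\{a\}\to b$ for $b<a$. The closed sets are the downward closed sets, and under reverse inclusion they form a copy of $L$.

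If $L$ is a countable complete chain, let $I$ be the set of its elements that have an immediate predecessor. The map $x\mapsto\{q\in I\colon q\leq x\}$ is injective, since no nontrivial interval of $L$ is densely ordered. Each downward closed subset of $I$ is the image of its supremum. So $L$ has the required form, with $Q$ the reverse of $I$.

(c) Let $P$ consist of the pairs $(e,n)$, where $e$ is a two-element subset of $\omega$ and $n\in\omega$. For distinct $x,y,z$ and all $n$, take the rule
\[
\{(\{x,y\},n+1),\,(\{y,z\},n+1)\}\to(\{x,z\},n).
\]
This system is computable and acyclic. Send an equivalence relation $E$ on $\omega$ to the closed set $\{(\{x,y\},n)\colon x\neq y,\ xEy,\ n\in\omega\}$. This map is injective and preserves meets. It preserves joins by induction on the length of a path that connects $x$ to $y$ in the union of two equivalence relations. By Whitman's theorem~\cite{Whi46}, every countable lattice embeds into the lattice of equivalence relations on $\omega$. Applying this to the dual of a given countable lattice proves (c).

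(d) It suffices to refute the dual identity in the closed sets of a finite acyclic system. By the proof of (c), it fails at some closed sets $J_1,\dots,J_m$ of the system used there. For a lattice term $t$ and a finite subsystem $(P_0,\Sigma_0)$, evaluate $t$ at $J_1\cap P_0,\dots,J_m\cap P_0$ in the subsystem. By induction on $t$, these values increase with the subsystem and have union $t(J_1,\dots,J_m)$. So the identity already fails in a finite subsystem.
\end{proof}

\section{Special cases of Theorem \ref{thm-main}}\label{sec-special}

By Lemma~\ref{lem-tally}, we may work with the Lebesgue measure. All the main ideas are already needed for one rule.

\subsection{The case of a single rule}

\begin{theorem}\label{thm-single}
There are $\Delta^0_2$ random sequences $X_0,X_1,X_2$ such that the sets $\{a\colon X_a\in\MLR^A\}$, for $A\in\cs$, are exactly the subsets of $\{0,1,2\}$ other than $\{1,2\}$.
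\end{theorem}

The proof rests on three lemmas, which we state in the generality needed later. Fix a low random sequence $C$ and a computable approximation $(C_s)_{s\in\omega}$ of it. Let
\[
M_\ell=\{\langle c,t\rangle\colon c,t<\ell\},
\]
and let $m(\ell)$ be the least $s\geq\ell$ such that $C_{s'}$ agrees with $C$ on $M_\ell$ for all $s'\geq s$. Then $m\leq_{\mathrm T}\emptyset'$. For $n\geq\ell$, let $m_n(\ell)$ be the least $s\geq\ell$ such that $C_{s'}$ agrees with $C_n$ on $M_\ell$ whenever $s\leq s'\leq n$. This is computable from $n$ and $\ell$, and
\begin{equation}\label{eq-mod}
n\geq m(\ell)\quad\Longrightarrow\quad m_n(\ell)=m(\ell).
\end{equation}

We will choose strings $v_k,w_k,u_k$ and form, for every $S\subseteq\omega$, the sequence
\[
B_S=v_0\,w_0\,u_0^{S(0)}\;v_1\,w_1\,u_1^{S(1)}\cdots.
\]
Thus the block $u_k$ is present exactly when $k\in S$. The part of $B_S$ before $w_k$ is its \emph{$k$-th head},
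\[
h^S_k=v_0\,w_0\,u_0^{S(0)}\cdots v_{k-1}\,w_{k-1}\,u_{k-1}^{S(k-1)}\,v_k.
\]
As $S$ varies there are at most $2^k$ such heads, and the longest has length $L_k=|h_k^\omega|$.

\begin{lemma}\label{lem-blocks}
There is a $\emptyset'$-computable sequence $(v_k,w_k,u_k)_{k\in\omega}$ such that, for all $k$ and $S$,
\begin{itemize}
\item[(a)] $|v_k|\geq k+3$ and $|w_k|=|u_k|=p_k$, where $p_k=m(2L_k)$;
\item[(b)] $B_S$ is $C$-random; and
\item[(c)] if $k\notin S$, then $K^{C\oplus B_S}(u_k)\geq p_k/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Along with the strings we define $\Pi^0_1(C)$ classes $\T_k$ of positive measure, beginning with $\T_0\subseteq\MLR^C$. Given $\T_k$, use the Lebesgue density theorem to choose $v_k$ with $|v_k|\geq k+3$ and $\lambda(\T_k\mid v_k)\geq7/8$. This determines $L_k$ and $p_k\geq2L_k\geq2(k+3)$. By averaging, there is a string $w_k$ of length $p_k$ with $\lambda(\T_k\mid v_kw_k)\geq7/8$.

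For a string $u$ of length $p_k$, let $\T(u)$ be the $\Pi^0_1(C)$ class of all $Z$ such that
\begin{itemize}
\item[--] $v_kw_kZ\in\T_k$;
\item[--] $v_kw_kuZ\in\T_k$; and
\item[--] $K^{C\oplus(hw_kZ)}(u)\geq p_k/2$ for every $k$-th head $h$.
\end{itemize}
Choose $u$ and $Z$ uniformly and independently. Each of the first two conditions fails with probability at most $1/8$. By (F4), the third fails with probability at most $2^k2^{-p_k/2}\leq1/8$. So we can choose $u_k$ with $\lambda(\T(u_k))\geq1/2$, and we set $\T_{k+1}=\T(u_k)$.

That a $\Pi^0_1(C)$ class has measure at least a given rational is a $\Pi^0_1(C)$ statement. Since $C$ is low and $m\leq_{\mathrm T}\emptyset'$, all these choices can be made by a search with oracle $\emptyset'$.

Now fix $S$, and let $Z_k$ be the tail of $B_S$ that begins with $v_k$. For $j>k$, take any member of $\T_j$ and apply the first two conditions at levels $j-1,\dots,k$. This gives a member of $\T_k$ that agrees with $Z_k$ up to the start of $v_j$. Since $\T_k$ is closed, $Z_k\in\T_k$. Taking $k=0$ gives (b). If $k\notin S$, then $B_S=h_k^Sw_kZ_{k+1}$ with $Z_{k+1}\in\T(u_k)$, which gives (c).
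\end{proof}

For an infinite computable set $R$ and any $S\subseteq\omega$, let
\[
X_{R,S}=(C\uh_R)\oplus B_S.
\]
This sequence is random by (F2), and it is $\Delta^0_2$ whenever $S$ is. The second lemma produces implications between such sequences.

\begin{lemma}\label{lem-cover}
Let $r\geq1$, and let $R,R_1,\dots,R_r$ be infinite computable sets such that $R\subseteq R_j$ and $R_j\setminus R$ contains a column, for each $j$. Let $S\subseteq S_1\cup\dots\cup S_r$. If every $X_{R_j,S_j}$ is $A$-random, then $X_{R,S}$ is $A$-random.
\end{lemma}

\begin{proof}
Suppose that $X_{R,S}$ fails a Martin-L\"of test relative to $A$. Splitting each level of the test into disjoint cylinders of even length, we obtain an $A$-c.e.\ set $H$ of pairs $(\gamma,\beta)$ of strings with $|\gamma|=|\beta|$ such that
\[
\sum_{(\gamma,\beta)\in H}2^{-2|\beta|}<\infty
\]
and $((C\uh_R)\uh n,\,B_S\uh n)\in H$ for infinitely many $n$. Call these $n$ \emph{marked}.

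For large $n$, let $k(n)$ be the greatest $k$ with $|h_k^S|+p_k\leq n$. Then $k(n)\to\infty$. As $S\subseteq S_1\cup\dots\cup S_r$, we can fix $j$ such that
\begin{equation}\label{eq-j}
S(k(n))\leq S_j(k(n))
\end{equation}
for infinitely many marked $n$. Fix also a column $N_c\subseteq R_j\setminus R$.

We define a test on $2^{R_j}\times\cs$. Let $(\gamma,\beta)\in H$ and $n=|\beta|$. Consider all numbers $L,i,i',e$ with
\[
c<2L\leq n,\qquad i,i'\leq L,\qquad e\in\{0,1\},\qquad i+m_n(2L)\leq n.
\]
Put $p=m_n(2L)$, and write $\beta=\beta_0\beta_1\beta_2$ with $|\beta_0|=i$ and $|\beta_1|=p$. For each such choice, enumerate the clopen set of all $(G,B)$ for which
\begin{itemize}
\item[(V1)] the values of $G$ on the first $n$ elements of $R$ form the string $\gamma$;
\item[(V2)] $G(\langle c,t\rangle)=C_n(\langle c,t\rangle)$ for all $t<2L$; and
\item[(V3)] in $B$, the string $\beta_1$ occurs starting at position $i'$, and $\beta_2$ occurs starting at position $i'+p+ep$.
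\end{itemize}

\medskip
\noindent{\em Claim 1.} These sets form a Solovay test relative to $A$.

\smallskip
\noindent{\em Proof.} They are enumerated effectively in $A$. The three conditions fix disjoint sets of $n$, $2L$, and $n-i$ coordinates. So each set has measure $2^{-2n-2L+i}\leq2^{-2n-L}$, and the sum of the measures is at most
\[
\sum_{(\gamma,\beta)\in H}2^{-2|\beta|}\cdot\sum_{L\in\omega}2(L+1)^2\,2^{-L},
\]
which is finite.\claimqed

\medskip
\noindent{\em Claim 2.} $X_{R_j,S_j}$ fails this test.

\smallskip
\noindent{\em Proof.} Let $n$ be a marked number that satisfies \eqref{eq-j} and is so large that $2L_k>c$, where $k=k(n)$. Take $\gamma=(C\uh_R)\uh n$ and $\beta=B_S\uh n$, together with
\[
L=L_k,\qquad i=|h_k^S|,\qquad i'=|h_k^{S_j}|,\qquad e=S_j(k)-S(k).
\]
We have $n\geq i+p_k\geq m(2L)\geq 2L$. By \eqref{eq-mod}, $p=p_k$, so this choice is one of those considered above. The sequence $X_{R_j,S_j}$ clearly satisfies (V1), and it satisfies (V2) because $C_n$ agrees with $C$ on $M_{2L}$.

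Next, $\beta_0=h_k^S$ and $\beta_1=w_k$. By the maximality of $k$, the string $\beta_2$ is a prefix of $u_k^{S(k)}v_{k+1}w_{k+1}$. On the other hand, $B_{S_j}$ begins with
\[
h_k^{S_j}\,w_k\,u_k^{S_j(k)}\,v_{k+1}\,w_{k+1}.
\]
If $e=0$, then $\beta_2$ follows $w_k$ immediately in $B_{S_j}$. If $e=1$, it follows after the additional block $u_k$, which has length $p$. Either way (V3) holds. Since there are infinitely many such $n$, the claim follows.\claimqed

\medskip
By (F1), $X_{R_j,S_j}$ is not $A$-random.
\end{proof}

The third lemma rules out unwanted implications. It attaches independent clopen sets to strings, a device from the proof by Kjos-Hanssen, Miller, and Solomon~\cite{KMS12} that $LR$- and $LK$-reducibility coincide.

\begin{lemma}\label{lem-separate}
Let $X_a=X_{R_a,S_a}$ for $a\in P$. Let $J\subseteq P$ be such that
\begin{equation}\label{eq-sep}
S_b\setminus\bigcup_{a\in F}S_a\ \text{ is infinite for all finite $F\subseteq J$ and all $b\in P\setminus J$.}
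\end{equation}
Then $J=\{a\in P\colon X_a\in\MLR^A\}$ for some $A$. If $J\neq\emptyset$, then $A$ can be taken to be random.
\end{lemma}

\begin{proof}
If $J=\emptyset$, take $A=\bigoplus_aX_a$. If $J=P$, take $A$ random relative to $\bigoplus_aX_a$ and apply (F2). Assume from now on that $\emptyset\neq J\neq P$.

Effectively assign to the nonempty strings $u$ pairwise disjoint finite sets $I_u\subseteq\omega$ with $|I_u|=\lceil|u|/4\rceil$. Let $\E_u$ be the clopen set of sequences that vanish on $I_u$, and let $q_u=\lambda(\E_u)=2^{-\lceil|u|/4\rceil}$.

\medskip
\noindent{\em Claim 1.} If $A\in\E_{u_k}$ for infinitely many $k\in S_b$, then $A$ is not $X_b$-random.

\smallskip
\noindent{\em Proof.} For each $p\geq1$, list the sets $\E_u$ such that $|u|=p$ and $u$ occurs in $B_{S_b}$ starting at a position at most $2p$. This is a Solovay test relative to $X_b$, since $\sum_p(2p+1)2^{-p/4}<\infty$. For $k\in S_b$, the block $u_k$ starts at position $|h_k^{S_b}|+p_k\leq2p_k$, so $\E_{u_k}$ is listed. As $p_k\to\infty$, the sequence $A$ fails the test.\claimqed

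\medskip
\noindent{\em Claim 2.} Let $\U$ be a $\Sigma^0_1(X_a)$ class, $\rho$ a string, and $\varepsilon>0$ a rational with $\lambda(\U\mid\rho)\leq\varepsilon$. Then for all but finitely many $k\notin S_a$, the set $\cyl\rho\cap\E_{u_k}$ is nonempty and
\[
\lambda(\U\mid\cyl\rho\cap\E_{u_k})\leq2\varepsilon.
\]

\noindent{\em Proof.} Discard the finitely many $u$ for which $I_u$ contains a number below $|\rho|$. Under the measure $\lambda(\,\cdot\mid\rho)$, the remaining events $\E_u$ are independent and have probabilities $q_u$. So the functions
\[
f_u=\frac{1_{\E_u}-q_u}{\sqrt{q_u(1-q_u)}}
\]
are orthonormal. Let $D$ be the set of remaining $u$ with $\lambda(\U\mid\cyl\rho\cap\E_u)>2\varepsilon$. For $u\in D$,
\[
\langle1_\U,f_u\rangle=\frac{q_u\bigl(\lambda(\U\mid\cyl\rho\cap\E_u)-\lambda(\U\mid\rho)\bigr)}{\sqrt{q_u(1-q_u)}}\geq\varepsilon\sqrt{q_u}.
\]
Bessel's inequality gives $\sum_{u\in D}q_u\leq\varepsilon^{-2}$. The set $D$ is c.e.\ in $X_a$, and hence in $C\oplus B_{S_a}$. By (F4),
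\[
K^{C\oplus B_{S_a}}(u)\leq|u|/4+O(1)\qquad\text{for }u\in D.
\]
By Lemma~\ref{lem-blocks}(c), only finitely many $k\notin S_a$ can have $u_k\in D$.\claimqed

\medskip
List $J$ as $a_0,a_1,\dots$, allowing repetitions, and list $P\setminus J$ as $b_0,b_1,\dots$ so that each element appears infinitely often. We choose strings $\rho_0\prec\rho_1\prec\cdots$ and $\Pi^0_1(X_{a_i})$ classes $\Q_i\subseteq\MLR^{X_{a_i}}$ such that
\[
\lambda(\cyl{\rho_i}\cap\Q_0\cap\dots\cap\Q_{i-1})>0
\]
for every $i$. The choices need not be effective. Let $\rho_0$ be the empty string.

At step $i$, use (F3) to pick $\Q_i$ of measure so close to $1$ that $\Q=\Q_0\cap\dots\cap\Q_i$ still has positive measure in $\cyl{\rho_i}$. Let $\varepsilon=1/(4(i+1))$, and choose $\rho\succeq\rho_i$ with $\lambda(\Q\mid\rho)\geq1-\varepsilon$. Apply Claim~2 to the complements of $\Q_0,\dots,\Q_i$. For all but finitely many $k\notin S_{a_0}\cup\dots\cup S_{a_i}$, we get
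\[
\lambda(\Q\mid\cyl\rho\cap\E_{u_k})\geq1-2\varepsilon(i+1)=1/2.
\]
By \eqref{eq-sep}, there is such a $k$ with $k\in S_{b_i}$ and $k>i$. Since $\E_{u_k}$ is clopen, we can choose a proper extension $\rho_{i+1}$ of $\rho$ with $\cyl{\rho_{i+1}}\subseteq\E_{u_k}$ and $\lambda(\cyl{\rho_{i+1}}\cap\Q)>0$.

Let $A=\bigcup_i\rho_i$. Each $\Q_i$ is closed, so it contains $A$. Thus $A$ is $X_a$-random for every $a\in J$, and in particular $A$ is random. By Claim~1, $A$ is not $X_b$-random for any $b\in P\setminus J$. By (F2), $X_a$ is $A$-random exactly when $a\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-single}]
Let $R_0=N_0$, $R_1=N_0\cup N_1$, and $R_2=N_0\cup N_2$. Working modulo $4$, let
\[
S_0=\{k\colon k\equiv0,1\},\qquad S_1=\{k\colon k\equiv1,3\},\qquad S_2=\{k\colon k\equiv0,2\},
\]
and put $X_a=X_{R_a,S_a}$. By Lemma~\ref{lem-cover}, every oracle that leaves $X_1$ and $X_2$ random leaves $X_0$ random.

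Every $J\neq\{1,2\}$ satisfies \eqref{eq-sep}. This is clear for $\emptyset$ and $\{0,1,2\}$. The residues $0,1,2,3$ witness it for $\{1\}$, $\{2\}$, $\{0,1\}$, $\{0,2\}$, respectively, and the residues $2$ and $3$ together witness it for $\{0\}$. Lemma~\ref{lem-separate} completes the proof.
\end{proof}

Together with Lemma~\ref{lem-tally}, this already gives the seven-element lattice of Corollary~\ref{cor-main}(a).

\subsection{The computable case}

For a general system, each index $k$ is assigned a closed set, and the block $u_k$ is withheld from the members of that set.

\begin{theorem}\label{thm-computable}
Let $(P,\Sigma)$ be an acyclic Horn system such that $P$, $\Sigma$, and $\sqsubset$ are computable. Then there are uniformly $\Delta^0_2$ random sequences $(X_a)_{a\in P}$ such that
\begin{itemize}
\item[(i)] $\{a\in P\colon X_a\in\MLR^A\}$ is closed for every $A$, and
\item[(ii)] every nonempty closed set has this form for some random $A$.
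\end{itemize}
\end{theorem}

\begin{proof}
Effectively list the finite subsets of $P$ so that each appears infinitely often, and let $J_k$ be the least closed set containing the $k$-th one. The sets $J_k$ are uniformly c.e. For $a\in P$, let
\[
R_a=N_a\cup\bigcup_{c\sqsubset a}N_c,\qquad S_a=\{k\colon a\notin J_k\},\qquad X_a=X_{R_a,S_a}.
\]
The $R_a$ are uniformly computable and the $S_a$ are uniformly $\Delta^0_2$, so the $X_a$ are uniformly $\Delta^0_2$.

For (i), let $F\to b$ be a rule. For each $a\in F$ we have $b\sqsubset a$. Transitivity gives $R_b\subseteq R_a$, and acyclicity gives $N_a\subseteq R_a\setminus R_b$. Moreover, if $k\notin\bigcup_{a\in F}S_a$, then $F\subseteq J_k$, so $b\in J_k$ and $k\notin S_b$. Hence Lemma~\ref{lem-cover} applies, and $X_b$ is $A$-random whenever all $X_a$ with $a\in F$ are.

For (ii), let $J$ be closed, let $F\subseteq J$ be finite, and let $b\in P\setminus J$. There are infinitely many $k$ with $F\subseteq J_k\subseteq J$, and each lies in $S_b\setminus\bigcup_{a\in F}S_a$. So Lemma~\ref{lem-separate} applies.
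\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We relativize Theorem~\ref{thm-computable} to an oracle that computes the system. The measure must remain computable, so we choose an oracle that can itself be made part of each random singleton.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose a computable ordinal $\alpha\geq1$ such that $\emptyset^{(\alpha)}$ computes $P$, $\Sigma$, and $\sqsubset$. The set $\emptyset^{(\alpha)}$ is a $\Pi^0_2$ singleton (see Sacks~\cite[Chapter~II]{Sac90}), and every Turing degree above $\mathbf 0'$ contains a random sequence (Ku\v cera~\cite{Kuc85}). So there is a random $\Pi^0_2$ singleton $W\equiv_{\mathrm T}\emptyset^{(\alpha)}$.

Carry out Section~\ref{sec-special} relative to $W$, starting from a $W$-random $C$ with $(W\oplus C)'\equiv_{\mathrm T}W'$. This gives $W$-random sequences $(X_a)_{a\in P}$, uniformly computable in $W'$, such that $\{a\colon X_a\in\MLR^{A\oplus W}\}$ is closed for every $A$, and such that every nonempty closed set arises in this way from a $W$-random $A$. Let
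\[
J(A)=\{a\in P\colon W\oplus X_a\in\MLR^A\}.
\]

\medskip
\noindent{\em Claim 1.} The sets $J(A)$ are exactly the closed sets.

\smallskip
\noindent{\em Proof.} By (F2), $J(A)=\emptyset$ if $W$ is not $A$-random, and otherwise
\[
J(A)=\{a\colon X_a\in\MLR^{A\oplus W}\}.
\]
So $J(A)$ is always closed, and $J(W)=\emptyset$. If $A$ is $W$-random, then $W$ is $A$-random, again by (F2). Hence every nonempty closed set occurs too.\claimqed

\medskip
\noindent{\em Claim 2.} There are uniformly $\Pi^0_2$ classes $\mathcal S_a$ with $\mathcal S_a=\{W\oplus X_a\}$ for $a\in P$ and $\mathcal S_a=\emptyset$ for $a\notin P$.

\smallskip
\noindent{\em Proof.} Fix a Turing functional $\Gamma$ with $\Gamma^W=P$. By the limit lemma, there is a Turing functional $\Delta$ such that $\Delta^W$ is total and $X_a(n)=\lim_s\Delta^W(a,n,s)$ for all $a\in P$ and all $n$. Let $\mathcal S_a$ consist of all $V\oplus X$ such that
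\[
V=W,\qquad\Gamma^V(a){\downarrow}=1,\qquad\forall n\,\forall s\,\exists t>s\ \bigl(\Delta^V(a,n,t){\downarrow}=X(n)\bigr).
\]
The first condition is $\Pi^0_2$ by the choice of $W$, and the other two are $\Pi^0_2$ uniformly in $a$. Together they say that $a\in P$ and $V\oplus X=W\oplus X_a$.\claimqed

\medskip
Each $W\oplus X_a$ is random by (F2). Lemma~\ref{lem-tally} now gives a computable measure $\mu$ with countable support and distinct non-atoms $Y_a$ such that
\[
\MLR^A_\mu=\atom_\mu\cup\{Y_a\colon a\in J(A)\}
\]
for all $A$. Since $J(\emptyset)=P$, we obtain (i), and Claim~1 gives (ii). Finally, $A\leq_{LR(\mu)}B$ if and only if $J(B)\subseteq J(A)$, so the map $A\mapsto J(A)$ induces the isomorphism in (iii).
\end{proof}

\section{Future work}

Acyclicity enters the proof at one point. In Lemma~\ref{lem-cover}, each premise needs a column of $C$ that the conclusion lacks, and this cannot be arranged around a cycle of rules. The simplest case left open asks for three random sequences such that an oracle leaving any two of them random leaves the third random, while each of them can be left random alone.

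\begin{question}
Is every finite lattice, and in particular the five-element modular lattice $M_3$, isomorphic to $\D$ for some trivial computable measure $\mu$?
\end{question}

Every lattice produced by Theorem~\ref{thm-main} is complete. We do not know whether this is forced, and so whether a bounded distributive lattice such as $\mathbb Q\cap[0,1]$ can occur.

\begin{question}
If $\mu$ is a trivial computable measure and $\D$ is countable, must $\D$ be a complete lattice?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bar10} G.~Barmpalias, \emph{Relative randomness and cardinality}, Notre Dame J. Form. Log. \textbf{51} (2010), 195--205.

\bibitem{BLS08} G.~Barmpalias, A.~E.~M. Lewis, and M.~Soskova, \emph{Randomness, lowness and degrees}, J. Symb. Log. \textbf{73} (2008), 559--577.

\bibitem{BiePor12} L.~Bienvenu and C.~P. Porter, \emph{Strong reductions in effective randomness}, Theoret. Comput. Sci. \textbf{459} (2012), 55--68.

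\bibitem{DowHir10} R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic randomness and complexity}, Springer, 2010.

\bibitem{FreNat73} R.~Freese and J.~B. Nation, \emph{Congruence lattices of semilattices}, Pacific J. Math. \textbf{49} (1973), 51--58.

\bibitem{Kau91} S.~M. Kautz, \emph{Degrees of random sets}, Ph.D. thesis, Cornell University, 1991.

\bibitem{KMS12} B.~Kjos-Hanssen, J.~S. Miller, and R.~Solomon, \emph{Lowness notions, measure and domination}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 869--888.

\bibitem{Kuc85} A.~Ku\v cera, \emph{Measure, $\Pi^0_1$-classes and complete extensions of PA}, Recursion theory week (Oberwolfach, 1984), Lecture Notes in Math. 1141, Springer, 1985, 245--259.

\bibitem{MilYu08} J.~S. Miller and L.~Yu, \emph{On initial segment complexity and degrees of randomness}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3193--3210.

\bibitem{Nie05} A.~Nies, \emph{Lowness properties and randomness}, Adv. Math. \textbf{197} (2005), 274--305.

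\bibitem{Por15} C.~P. Porter, \emph{Trivial measures are not so trivial}, Theory Comput. Syst. \textbf{56} (2015), 487--512; arXiv:1503.06332.

\bibitem{Sac90} G.~E. Sacks, \emph{Higher recursion theory}, Springer, 1990.

\bibitem{Whi46} P.~M. Whitman, \emph{Lattices, equivalence relations, and subgroups}, Bull. Amer. Math. Soc. \textbf{52} (1946), 507--522.

\end{thebibliography}

\end{document}
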